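# Nonlinearity of nystagmus: the exact number of records needed to establish it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the nonlinearity of nystagmus, or of another stationary time series, can be established against all linear filters of independent noise. Bickel and Bühlmann showed that one record cannot give a consistent test at a significance level below $1/e$. We prove that this constant is attained. With $k$ independent records, the best power at level $\alpha$ tends to $\min(1,\alpha e^k)$ for every nonlinear ergodic process with finite fourth moment and no spectral lines. We also find the exact threshold when the alternative is not specified in advance. At the 5% level, three records are necessary and sufficient in the first case and four in the second. Almost everywhere continuous tests that ignore the amplitude scale have no power beyond their level. Finally, a bounded linear process with range $R$ and upward steps at most $b$ has variance at most $bR/4$. Thus nystagmus with sufficiently long slow phases is nonlinear, and its nonlinearity can be detected at exactly these thresholds.

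---

In nystagmus the eyes follow the visual scene slowly and are returned by quick saccades. The eye position is therefore a sawtooth with irregular teeth. Vitanov and Todorova [¹] analysed a vestibular and an optovestibular record and placed them between periodic and chaotic motion. They concluded that the dynamics is nonlinear. Their evidence was a revival of the autocorrelation after 7–9 s, together with non-Gaussian histograms and correlation dimensions of 1.3–1.4. No error probability was attached to this conclusion. Nystagmus has also been studied by surrogate data and nonlinear prediction [²,³], by reconstruction of its dynamics [⁴], and by a Markov model of successive beats [⁵].

A statement of nonlinearity has to exclude linear systems with any filter and any distribution of the input. Surrogate tests [⁶] address Gaussian linear processes and their static transformations. Polyspectral tests [⁷,⁸] allow non-Gaussian input, but their levels are justified for a fixed regular process, not uniformly over linear processes. The closest earlier result is due to Bickel and Bühlmann [⁹,¹⁰]; see also [¹¹]. They found that linear processes can imitate the sum of a Poisson number of independent copies of a stationary process. This number can equal one with probability $1/e$, so no test of level below $0.36$ has limiting power one. To our knowledge no matching positive result has been obtained.

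Our aim is to determine exactly what can be established. By a *finite moving average* we mean
$$X_t=c+\sum_j h_{t-j}(\varepsilon_j),\tag{1}$$
where the $\varepsilon_j$ are independent and identically distributed (i.i.d.) and only finitely many of the measurable functions $h_s$ are nonzero. Equivalently, $X$ is a finite linear filter of i.i.d. random vectors, namely $(h_s(\varepsilon_j))_s$. No moments are assumed.

A process is *linear* if it is a limit of processes (1) in finite-dimensional distributions. The closed class $\mathcal L$ of linear laws contains all convergent infinite moving averages, causal or not, and their independent sums. A stationary law outside $\mathcal L$ is *nonlinear*.

We observe $k$ independent records of length $n$ from the same process. A possibly randomized test has *level* $\alpha\in(0,1)$ if it rejects with probability at most $\alpha$ under every law in $\mathcal L$. Its *power* at a law $P$ is its rejection probability under $P$.

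We call a stationary law *aperiodic* if it is ergodic, has a finite fourth moment, and its spectral measure has no atoms. Let $\mathcal N$ be the class of nonlinear aperiodic laws whose correlations decay at some power rate. This means that, after centering,
$$|\mathrm{Cov}(X_0,X_t)|+|\mathrm{Cov}(X_0X_s,X_{s+t}X_{2s+t})|\le Kt^{-\beta}\qquad(s\ge0,\ t\ge1),\tag{2}$$
where $K,\beta>0$ may depend on the law. Put
$$\pi_i(\lambda)=e^{-\lambda}\frac{\lambda^i}{i!},\qquad c_k=\sup_{\lambda>0}\sum_{i\ge1}\pi_i(\lambda)^k .$$

**Theorem 1.**

*(a) Let $P$ be nonlinear and aperiodic. The best power at $P$ of tests of level $\alpha$ is at most $\min(1,\alpha e^k)$ for every $n$. It converges to this value as $n\to\infty$.*

*(b) One sequence of tests of level $\alpha$ has power tending to $\min(1,\alpha/c_k)$ at every $P\in\mathcal N$. No sequence of tests of level $\alpha$ has a larger value of $\inf_{P\in\mathcal N}\liminf_n(\text{power at }P)$.*

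*(c) Let $P$ be stationary. Suppose that a test of level $\alpha$ is unchanged when any record is multiplied by a positive number, and is continuous at almost every sample drawn from $P$. Then its power at $P$ is at most $\alpha$.*

We have $e^{-3}<0.05<e^{-2}$. Taking $\lambda=1$ gives $c_3\ge\frac98e^{-3}>0.05$. Since $\pi_i(\lambda)\le1/e$ for $i\ge1$, we also have $c_4\le e^{-3}$. These inequalities give the numbers three and four in the abstract.

The upper bound in (a) is the argument of [⁹,¹⁰] applied to $k$ records. The main new points are its attainment and the exact threshold in (b). The next result shows that they apply to nystagmus.

**Theorem 2.** *If a linear process takes values in an interval of length $R$ and $X_{t+1}-X_t\le b$ almost surely, then*
$$\operatorname{Var}X_0\le bR/4.\tag{3}$$

Moving sums of independent fair bits give equality. For nystagmus we orient the axis along the slow phases, so that $b$ is the largest slow-phase speed times the sampling step. The shape and timing of the saccades do not enter.

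For example, suppose that the eye crosses its range at constant speed in $L$ samples and that the histogram is uniform. Then $b=R/L$ and the variance is $R^2/12$, so (3) fails when $L>3$. At the sampling step $0.02$ s of [¹], this means slow phases longer than $0.06$ s.

Both theorems use a dimension-free concentration inequality, which we derive by the method of Esseen [¹²]. A prime on a random variable denotes an independent copy.

**Lemma 1.** *Let $Z_j$ be finitely many independent random vectors in a Euclidean space. If $\sum Z_j$ lies in some ball of radius $r$ with probability at least $p$, then*
$$\sum_jE\min(\|Z_j-Z_j'\|^2,r^2)\le C_0r^2/p^2,$$
*where $C_0$ is an absolute constant.*

*Proof.* Take $r=1$. Let $z$ be the center of the ball, $g$ a standard Gaussian vector, and $\phi_j$ the characteristic function of $Z_j$. Let $\nu$ be the sum of the laws of $Z_j-Z_j'$. Put $\omega(y)=\min(\|y\|^2,1)$ and $T=\int\omega\,d\nu$, and assume $T>0$. Since $|\phi_j|\le\exp(-\frac12(1-|\phi_j|^2))$,
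$$pe^{-1/2}\le Ee^{-\|\sum Z_j-z\|^2/2}\le E\prod_j|\phi_j(g)|\le E\exp\Big(-\frac12\int(1-\cos\langle g,y\rangle)\,\nu(dy)\Big).$$
By Jensen's inequality for the probability measure $\omega\,d\nu/T$, the last term is at most
$$\sup_{y\ne0}E\exp\Big(-\frac{T(1-\cos\langle g,y\rangle)}{2\omega(y)}\Big).$$
The density of $\langle g,y\rangle$ modulo $2\pi$ is $O(\omega(y)^{-1/2})$, and $1-\cos t\ge2t^2/\pi^2$ for $|t|\le\pi$. Hence the supremum is $O(T^{-1/2})$. ∎

*Proof of Theorem 2.* Take finite moving averages converging to $X$, with each $h_s=h_s(\varepsilon)$ normalized to have median zero. Their symmetrizations at time zero exceed $R+1$ in modulus with probability tending to zero. By Lévy's inequality, so does $\max_s|h_s(\varepsilon_{-s})-h_s(\varepsilon'_{-s})|$. Independence and the symmetrization inequality then give $\sum_s\Pr(|h_s|>R+1)\to0$.

We may therefore replace $h_s$ by $h_s1\{|h_s|\le R+1\}$ without changing the limit. Lemma 1 now bounds $\sum_s\operatorname{Var}h_s$. The centered sums have uniformly bounded summands and variances, so each of their exponential moments is bounded. The means are bounded by tightness. Consequently the means, variances and moment generating functions of $X_0$ and $X_1-X_0$ converge. We center all variables.

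For a centered variable $Z$, the function $K_Z(z)=\log Ee^{zZ}$ is nonnegative, and it is additive over independent summands. Consider either of the sums
$$\sum_sh_s(\varepsilon_{-s}),\qquad\sum_s(h_{s+1}-h_s)(\varepsilon_{-s}),$$
whose limits are $S=X_0$ and $S=X_1-X_0$. If finitely many distinct summands converge in law to variables $Z_i$, then $\sum K_{Z_i}\le K_S$. Dividing by $|z|$ and letting $z\to\pm\infty$ gives
$$\sum_i\sup Z_i\le\sup S,\qquad\sum_i\operatorname{osc}Z_i\le\operatorname{osc}S.\tag{4}$$
Here suprema are essential, and $\operatorname{osc}Z=\sup Z+\sup(-Z)$.

Fix $z>0$. If $\operatorname{Var}h_s\le z^{-2}$, then
$$K_{h_s}(z)+K_{h_s}(-z)=\log E\cosh z(h_s-h_s')\ge\log(1+z^2\operatorname{Var}h_s)\ge\tfrac12z^2\operatorname{Var}h_s .$$
Such indices therefore contribute at most $2R/z+o(1)$ to the variance.

The number of remaining indices $s_i$ is bounded. Along a subsequence this number is constant, and each sequence $(h_{s_i+t}(\varepsilon))_{t\in\mathbb Z}$ converges in law to a centered sequence $(Z^i_t)$. By (4),
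$$\sum_i\operatorname{osc}Z^i_0\le R,\qquad\sum_t\operatorname{osc}Z^i_t\le R,\qquad\sum_t\sup(Z^i_{t+1}-Z^i_t)\le b.$$
The second inequality implies $Z^i_t\to0$ as $|t|\to\infty$. Thus $Z_0^i$ is the sum of the increments with $t<0$, and $-Z_0^i$ is the sum of those with $t\ge0$. The third inequality now gives $\operatorname{osc}Z^i_0\le b$. Therefore
$$\operatorname{Var}X_0\le\frac{2R}z+\frac14\sum_i(\operatorname{osc}Z_0^i)^2\le\frac{2R}z+\frac{bR}4 .$$
Let $z\to\infty$. ∎

We turn to the upper bounds on the power. They rest on the following version of the construction in [⁹,¹⁰].

**Lemma 2.** *Let $X^{(i)}$ be copies of a stationary process, let $G_i$ be i.i.d. with finitely many positive values, and let $N$ be Poisson with mean $\lambda$, all independent. A test of level $\alpha$ rejects with probability at most $\alpha$ when its records are independent copies of $\sum_{i\le N}G_iX^{(i)}$.*

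*Proof.* Form a scalar filter by concatenating $M$ independent stretches of the process, each of length $M$. Let each input be a copy of $G_1$ with probability $\lambda/M^2$, and zero otherwise. For every realization of the filter the output is linear. The rejection probability averaged over the filter is therefore at most $\alpha$.

As $M\to\infty$, the numbers of nonzero inputs that affect the $k$ records converge to independent Poisson variables. Each such input contributes a multiple of a uniformly placed window of the filter, of length $n$. With probability tending to one, all these windows lie wholly inside different stretches. They are then independent records of the process. So the averaged law converges in total variation to the stated one. ∎

For (a), take $G_i=1$ and $\lambda=1$. With probability $e^{-k}$ every record consists of exactly one copy. Hence the power is at most $\alpha e^k$.

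For (b), use the stationary sawtooth that rises from $0$ in unit steps and returns to $0$ from $L-1$ or from $L$, with equal probabilities. It is an irreducible aperiodic finite Markov chain, with variance asymptotic to $L^2/12$. The sum of $i$ independent copies is exponentially mixing, has $i$ times this variance, and has $b=i$, $R=iL$.

Fix $i_0$ and take $L$ large. By Theorem 2, the sums with $1\le i\le i_0$ all belong to $\mathcal N$. If the lower limit of the power is at least $p$ throughout $\mathcal N$, Lemma 2 gives $p\sum_{i=1}^{i_0}\pi_i(\lambda)^k\le\alpha$. As $i_0$ and $\lambda$ are arbitrary, $p\le\alpha/c_k$.

For (c), let $G_i$ be uniform on $\{1,\epsilon,\dots,\epsilon^{m-1}\}$. With probability at least $1-e^{-\lambda}-\lambda^2/(2m)$, a record contains at least one copy and all its factors $G_i$ are distinct. Divide such a record by its largest factor and let $\epsilon\to0$. It converges to a single record with law $P$. By invariance and bounded convergence, the power $p$ satisfies
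$$\big(1-e^{-\lambda}-\lambda^2/(2m)\big)^kp\le\alpha$$
for large $m$. Letting $m\to\infty$ and then $\lambda\to\infty$ proves (c).

We now construct tests that attain the bounds. On $\mathbb R^n$ we use the inner product $\langle x,y\rangle=n^{-1}\sum x_ty_t$. For a record $x$ with mean $\bar x$, put $x^\circ=x-\bar x$ and $v(x)=\|x^\circ\|^2$. With $\ell=\lfloor\sqrt n\rfloor$, put
$$\gamma_x(s)=\frac1n\sum_{t\le n-s}x^\circ_tx^\circ_{t+s},\qquad\Delta(x)=\frac1\ell\sum_{0\le s<\ell}|\gamma_x(s)| .$$

Fix smooth compactly supported functions $f_r:\mathbb R^{d_r}\to[-1,1]$, $r\ge1$, such that for each $d$ those with $d_r=d$ span a dense subspace of $C_0(\mathbb R^d)$. They determine weak convergence of stationary laws. Define
$$F_r(x)=\frac1n\sum_{t\le n-d_r+1}f_r(x_t,\dots,x_{t+d_r-1}),\qquad D(x)=\inf_{Q\in\mathcal L}\sum_r2^{-r}|F_r(x)-E_Qf_r| .$$
The continuous function $D$ measures how far the distribution of the delay vectors is from the linear class. For $0<\eta<1/2$, $B=1/\eta$ and $0<w<1$, consider the open set
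$$A=\Big\{x:\ \frac1n\sum_tx_t^4<B^4,\quad D(x^\circ)>\eta,\quad\Delta(x)<w\Big\}.$$
Centered records in $A$ are typically almost orthogonal to any fixed direction.

**Lemma 3.** *For a record $X$ of any stationary process and any unit vector $u$,*
$$E\big[|\langle X^\circ,u\rangle|;\,X\in A\big]\le\kappa:=(2w+4B^2n^{-1/4})^{1/2}.$$

*Proof.* Consider the windows $x^s=(X_{s+1},\dots,X_{s+n})$ with $0\le s<\ell$. Suppose that $s\le t$ and both $x^s$ and $x^t$ lie in $A$. In the product $\langle(x^s)^\circ,(x^t)^\circ\rangle$ we may center both factors by the mean of $x^s$. The product is then $\gamma_{x^s}(t-s)$ plus $t-s$ boundary terms. By Hölder's inequality these terms total at most $4B^2(\ell/n)^{1/2}$ in modulus.

It follows that any signed sum of the vectors $(x^s)^\circ$ with $x^s\in A$ has squared norm at most $\ell^2\kappa^2$. Hence $\sum_s|\langle(x^s)^\circ,u\rangle|1\{x^s\in A\}\le\ell\kappa$. Take expectations and use stationarity. ∎

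The central estimate is the following.

**Proposition.** *For every $\eta$ there are $w(\eta)>0$ and $n(\eta)$ such that the following holds for $w\le w(\eta)$, $n\ge n(\eta)$ and every linear process.*

*(i) For all real $\mu$ and $v_0$,*
$$\Pr\big(X\in A,\ |\bar X-\mu|<w,\ |v(X)-v_0|<w\big)\le e^{-1}+4\eta .$$

*(ii) Let $k\ge2$. The probability that $k$ independent records all lie in $A$, with their means and their variances differing pairwise by less than $w$, is at most $(1+\eta)^{k-1}c_k+3k\eta$.*

The idea is that a linear process can look nonlinear only through rare large pulses. Their number is almost Poisson, and each further pulse increases the sample variance. The final counting follows Erdős's antichain argument [¹³]. The bound $1/e$ for scalar sums of rare Bernoulli variables is due to Fox, Kwan and Sauermann [¹⁴].

*Proof.* The events are open, so by the portmanteau theorem it suffices to treat finite moving averages. They shrink as $w$ decreases, so it suffices to find one value of $w$. We may assume that
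$$\Pr(X\in A,\ |\bar X-\mu|<w)\ge\eta\quad\text{for some }\mu.\tag{5}$$
Otherwise (i) is immediate, and (ii) follows by conditioning on the first record.

Below, $C$ denotes constants that depend only on $\eta$. We choose a small $\delta_0$, then a sufficiently small $w$, and then a sufficiently large $n$. None of these choices depends on the process. The last two make $\kappa$ as small as required.

*Step 1: large pulses are rare.* Put $Y_j(t)=h_{t-j}(\varepsilon_j)$. The *pulse* $Y_j$ is the restriction of this sequence to $1\le t\le n$.

By (5), $\|X\|\le B$ with probability at least $\eta$. Lemma 1 gives $\sum_jE\min(\|Y_j-Y_j'\|^2,1)\le C$. The inputs are identically distributed, so by Fubini's theorem the same bound holds with one fixed value $\varepsilon_*$ in place of every $\varepsilon'_j$. Subtract $h_s(\varepsilon_*)$ from each $h_s$ and adjust $c$. Then
$$\sum_jE\min(\|Y_j\|^2,1)\le C.\tag{6}$$
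The same bound holds on every window of $n$ consecutive times.

Let $1/\delta_0\ge2$ be an integer. For $\delta=\delta_0^{2^i}$ with $0\le i<1/\delta_0$, the intervals $(\delta^2,\delta]$ are disjoint. So one of these values of $\delta$ satisfies
$$\sum_jE\big[\|Y_j\|^2;\ \delta^2<\|Y_j\|\le\delta\big]\le C\delta_0.\tag{7}$$
Call $Y_j$ *large* if $\|Y_j\|>\delta$, and let $p_j$ be the probability of this event. Since $\delta$ is bounded below in terms of $\delta_0$, (6) gives $\sum p_j\le\Lambda$ for some $\Lambda=\Lambda(\eta,\delta_0)\ge1$.

A large pulse has sum of squares above $n\delta^2/2$ on the first or the last $\lceil n/2\rceil$ sampling times. At least $n/2$ windows of length $n$ contain these times. Shifting the window is the same as shifting $j$, so (6) yields
$$\max_jp_j\le C/(n\delta^2).\tag{8}$$

*Step 2: pulses that may cancel are set aside.* Choose $\tau>0$ so that, for all $\lambda\le\Lambda$, the Poisson weights $\pi_i(\lambda)$ smaller than $\tau$ have sum at most $\eta$. Put
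$$\rho=\delta_0/\Lambda,\qquad\theta=\eta\tau^3/2,\qquad\nu=\sum_j\Pr(Y_j\text{ large},\ Y_j^\circ\in\cdot\,).$$
Select closed balls of radius $\rho$ one after another, as long as some ball has $\nu$-mass above $\theta$ outside those already selected. At most $\Lambda/\theta$ balls are selected.

Call a large pulse *active* if $Y_j^\circ$ lies in none of them. For every closed ball $O$ of radius $\rho$ we then have
$$\sum_j\Pr(Y_j\text{ active},\ Y_j^\circ\in O)\le\theta.\tag{9}$$
Let $\Omega_0$ be the event that $X\in A$ and no pulse is active. The next three steps show that $\Pr(\Omega_0)\le\eta$.

*Step 3: on $\Omega_0$ only the small pulses matter.* Put
$$Z_j=Y_j1\{\|Y_j\|\le\delta\},\qquad W_j=Z_j-EZ_j,\qquad W=\sum_jW_j .$$
Let $\Pi$ be the orthogonal projection onto any subspace that contains the constant vectors and has dimension at most $M=\Lambda/\theta+2$. Lemma 3 gives $E[\|\Pi X^\circ\|;X\in A]\le M\kappa$. Together with (5), this shows that $\|\Pi(X-\mu)\|\le2\delta$ with probability at least $\eta/2$.

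Apply Lemma 1 to the vectors $\Pi Y_j$ with $r=2\delta$. Separating the case where exactly one of $Y_j,Y_j'$ is large, and using (6) and (8), we get
$$E\|\Pi W\|^2=\frac12\sum_jE\|\Pi(Z_j-Z_j')\|^2\le C\delta^2+\sum_jp_jE\|Z_j\|^2\le C\delta^2.\tag{10}$$
In particular, $E\langle W,u\rangle^2\le C\delta^2$ for every unit vector $u$.

Now take the subspace spanned by the constants, the vector $\sum EZ_j$ and the centers of the selected balls. On $\Omega_0$, the distance from $X^\circ-W$ to this subspace is at most $\rho$ times the number of large pulses. Hence
$$E\big[\|X^\circ-W\|;\,\Omega_0\big]\le\rho\Lambda+M\kappa+C\delta\le C\delta_0.\tag{11}$$

*Step 4: $W$ is close to a linear process.* The truncation defining $W$ depends on the window, so we replace it by one that commutes with time shifts. For $t\in\mathbb Z$ let
$$\tilde Z_j(t)=Y_j(t)\,1\Big\{\sum_{|s-t|<n}Y_j(s)^2\le n\delta^2\Big\},\qquad\tilde W_t=\sum_j\big(\tilde Z_j(t)-E\tilde Z_j(t)\big).$$
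The process $\tilde W$ has the form (1). Denote its law by $\tilde Q$.

On $1\le t\le n$, both $Z_j$ and $\tilde Z_j$ vanish if $Y_j$ is large. Otherwise $\|Z_j-\tilde Z_j\|\le\|Y_j\|$. The two can differ only if $Y_j(\cdot)$ has mean square above $\delta^2/3$ on one of the windows $(-n,0]$, $(0,n]$, $(n,2n]$. By (6), the expected number of such $j$ is at most $C/\delta^2$. We use this count for pulses of norm at most $\delta^2$, and (7) for the others:
$$E\|W-\tilde W\|^2\le\sum_jE\|Z_j-\tilde Z_j\|^2\le C\delta^2+C\delta_0\le C\delta_0.\tag{12}$$

*Step 5: the statistics of $W$ are concentrated.* Choose $r_0=r_0(\eta)$ with $2^{1-r_0}\le\eta/2$, and let $F=F_r$ with $r\le r_0$. In our inner product, the gradient and Hessian of $F$ have norms at most $C$, uniformly in $n$. Also $\|W_j\|\le2\delta$ and $\sum E\|W_j\|^2\le C$. The Efron–Stein inequality [¹⁵] and Taylor's formula give
$$\operatorname{Var}F(W)\le\sum_jE\big(F(W)-F(W-W_j)\big)^2\le2\sum_jE\langle\nabla F(W-W_j),W_j'\rangle^2+C\delta^2 .$$
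We could put $W_j'$ in place of $W_j$ in the last sum because $W_j$ is independent of $W-W_j$.

Since $\|\nabla F(W-W_j)-\nabla F(W)\|\le C\delta$, the right side is at most $4E\langle\nabla F(W),W'\rangle^2+C\delta^2$. By (10), applied conditionally on $W$, this is at most $C\delta^2$.

By (12), $|EF_r(W)-E_{\tilde Q}f_r|\le C\sqrt{\delta_0}+C/n$. Combining these bounds with (11) gives
$$E\big[|F_r(X^\circ)-E_{\tilde Q}f_r|;\,\Omega_0\big]\le C\sqrt{\delta_0}\qquad(r\le r_0).$$
On $\Omega_0$ we have $D(X^\circ)>\eta$, so $\sum_{r\le r_0}2^{-r}|F_r(X^\circ)-E_{\tilde Q}f_r|>\eta/2$. Markov's inequality gives $\Pr(\Omega_0)\le C\sqrt{\delta_0}$. We fix $\delta_0$ so that this is at most $\eta$.

*Step 6: the active pulses form a Poisson sum.* Let $q_j\le p_j$ be the probability that $Y_j$ is active, and let $\lambda=\sum q_j\le\Lambda$. If $\lambda=0$, Step 5 completes the proof.

Otherwise write $Y_j=(1-\xi_j)U_j+\xi_jU_j^*$ with all variables independent. Here $\xi_j$ is Bernoulli with mean $q_j$, and $U_j$, $U^*_j$ have the laws of $Y_j$ conditioned to be inactive and active, respectively. With $S_0=c+\sum U_j$,
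$$X=S_0+\sum_j\xi_jU_j^*-\sum_j\xi_jU_j .$$
By (8), $\sum q_j^2\to0$ uniformly as $n\to\infty$. The Cauchy–Schwarz inequality and (6) give
$$\Pr\Big(\Big\|\sum_j\xi_jU_j\Big\|>w\Big)\le\frac1w\sum_jq_jE\min(\|U_j\|,1)\le\frac Cw\Big(\sum_jq_j^2\Big)^{1/2}.$$

As in Le Cam [¹⁶], couple the $\xi_j$ to independent Poisson variables with means $q_j$. The probability of any disagreement is at most $\sum q_j^2$. On an enlarged probability space we obtain a random walk $S_i=S_0+J_1+\dots+J_i$ and an independent Poisson variable $N$ of mean $\lambda$. The steps $J_i$ are i.i.d., independent of $S_0$, with law $\lambda^{-1}\sum q_j\,\mathrm{Law}(U_j^*)$. For large $n$ the event
$$\Omega_1=\Big\{N=\sum_j\xi_j,\ \ \|X-S_N\|\le w\Big\}$$
has probability at least $1-\eta$.

Write $\pi_i=\pi_i(\lambda)$ and $\mathcal I=\{i\ge1:\pi_i\ge\tau\}$. Step 5 and the choice of $\tau$ give
$$\Pr\big(X\in A,\text{ and either }\Omega_1\text{ fails or }N\notin\mathcal I\big)\le3\eta.\tag{13}$$
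On $\{X\in A\}\cap\Omega_1$ we have $|v(X)-v(S_N)|\le3Bw$.

*Step 7: the walk meets a given variance essentially once.* For $i\in\mathcal I$, let $g_i\in[0,1]$ be the function $x\mapsto\Pr(X\in A,\Omega_1\mid N=i,S_i=x)$ evaluated at $S_i$. For every measurable $\psi\ge0$,
$$E[\psi(S_N);\,X\in A,\ \Omega_1,\ N=i]=\pi_iE[g_i\psi(S_i)].$$
Thus $g_i>0$ implies $\|S_i\|\le2B$ almost surely. By Lemma 3, $E[g_i|\langle S_i^\circ,u\rangle|]\le(\kappa+w)/\tau$ for unit vectors $u$.

Define measures of mass at most one by $m_i(I)=E[g_i;\,v(S_i)\in I]$. We claim that
$$\sum_{i\in\mathcal I}m_i(I)\le1+\eta\quad\text{for every interval }I\text{ of length }14Bw.\tag{14}$$

Put $\chi_i=g_i1\{v(S_i)\in I\}$. For $i<j$ in $\mathcal I$, the difference $T=S_j^\circ-S_i^\circ$ is independent of $S_i$. Condition on all but one of its summands and use (9). Since $\lambda\ge\pi_i\ge\tau$, this gives $\Pr(\|T\|\le\rho)\le\theta/\tau$.

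If $\chi_i\chi_j>0$, then $\|T\|\le4B$ and
$$\|T\|^2=v(S_j)-v(S_i)-2\langle S_i^\circ,T\rangle\le14Bw+2|\langle S_i^\circ,T\rangle| .$$
Splitting according to whether $\|T\|\le\rho$, and conditioning on $T$, we find
$$E\chi_i\chi_j\le\frac\theta\tau+\frac1{\rho^2}\Big(14Bw+\frac{8B(\kappa+w)}\tau\Big).$$
There are at most $\tau^{-2}$ pairs. So $\sum_{i<j}E\chi_i\chi_j\le\eta$ once $w$ and $\kappa$ are small.

Finally, $\sum\chi_i\le1+\sum_{i<j}\chi_i\chi_j$ for numbers in $[0,1]$. Indeed, both sides are affine in each variable, and the inequality holds when all variables are $0$ or $1$. This proves (14).

By (13) and (14), the probability in (i) is at most $3\eta+(1+\eta)\max_{i\ge1}\pi_i\le e^{-1}+4\eta$.

For (ii), let $\Gamma(i_1,\dots,i_k)$ be the $m_{i_1}\times\dots\times m_{i_k}$ measure of the set where all coordinates are within $7Bw$ of each other. The function $\Gamma$ is symmetric. By (14), its sum over $i_2,\dots,i_k\in\mathcal I$ is at most $(1+\eta)^{k-1}$. Also $\pi_{i_1}\cdots\pi_{i_k}\le k^{-1}\sum_r\pi_{i_r}^k$. The probability in (ii) is therefore at most
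$$3k\eta+\sum_{i_1,\dots,i_k\in\mathcal I}\pi_{i_1}\cdots\pi_{i_k}\Gamma(i_1,\dots,i_k)\le3k\eta+(1+\eta)^{k-1}\sum_{i\ge1}\pi_i^k .$$
The last sum is at most $c_k$. ∎

*Completion of the proof of Theorem 1.* Let $P$ be nonlinear and aperiodic, with mean $\mu$ and variance $v_0$. By the ergodic theorem, the sample mean, variance and fourth moment converge. Also $D(X^\circ)$ has a positive limit, since $\mathcal L$ is closed and invariant under adding constants.

Let $\sigma_X$ be the periodogram measure, whose Fourier coefficients are $\gamma_X(s)$. Almost surely it converges weakly to the spectral measure of $P$. We have
$$\Delta(X)^2\le\iint\frac1\ell\sum_{0\le s<\ell}e^{\mathrm is(a-b)}\,\sigma_X(da)\,\sigma_X(db).$$
The kernel is bounded by one and tends to zero uniformly away from the diagonal. The limiting measure has no atoms, so $\Delta(X)\to0$.

Choose $w_n\to0$ so slowly that $\Delta(X)$, $|\bar X-\mu|$ and $|v(X)-v_0|$ are all below $w_n$ with probability tending to one. Then choose $\eta_n\to0$ so slowly that $w_n\le w(\eta_n)$ and $n\ge n(\eta_n)$ for all large $n$. For the remaining $n$ we never reject.

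Consider the event that all $k$ records satisfy the conditions in (i). Its probability tends to one under $P$ and is at most $(e^{-1}+4\eta_n)^k$ under every linear law. On this event, reject with probability $\min(1,\alpha(e^{-1}+4\eta_n)^{-k})$. This proves (a).

For (b), the case $k=1$ is trivial because $c_1=1$. Let $k\ge2$ and $P\in\mathcal N$. We may assume $\beta<1/2$ in (2). After centering, the sample mean and the sums $n^{-1}\sum_tX_tX_{t+s}$ have variances $O(n^{-\beta})$, uniformly in $s<\ell$. Hence
$$E\Delta(X)+E|\bar X-\mu|+E|v(X)-v_0|=O(n^{-\beta/2}).$$
So the single choice $w_n=1/\log n$, with a corresponding $\eta_n\to0$, serves all of $\mathcal N$. The event in (ii) then has probability tending to one under every $P\in\mathcal N$. On this event, reject with probability
$$\min\Big(1,\ \frac{\alpha}{(1+\eta_n)^{k-1}c_k+3k\eta_n}\Big).$$
This proves (b). ∎

For nystagmus the distance $D$ need not be computed. Let $R(x)$ be the range of a record and $b(x)$ its largest increment. Fix a bound $B_0$ on the eye position and a margin $\zeta>0$. For large $n$, the requirement $D(x^\circ)>\eta_n$ follows from
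$$\max_t|x_t|\le B_0,\qquad4v(x)-b(x)R(x)>\zeta.\tag{15}$$
Otherwise there would be records of increasing length that satisfy (15) and have $D(x^\circ)\to0$. Their centered empirical laws would have a stationary limit point that lies in $\mathcal L$ and violates (3).

Thus (15) can replace the condition on $D$ in both tests. For large $n$ the level is preserved. The limiting power is unchanged for all the alternatives above that are bounded by $B_0$ and have $4\operatorname{Var}X_0-bR>\zeta$. The resulting tests use only the mean, variance, extreme values, largest increment and autocorrelation of each record.

The absence of spectral lines cannot be dropped from Theorem 1(a). An exactly periodic sawtooth with period $L\ge3$, unit steps and uniform phase has variance $(L^2-1)/12$, so it violates (3). After centering, $L$ copies with distinct phases cancel. A sum of $L+1$ copies therefore reproduces a single copy with positive probability. By Lemma 2, the threshold for this signal is strictly larger than $e^{-k}$. In this sense the irregularity of the beats helps to establish nonlinearity.

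In conclusion, every bounded stationary nystagmus that violates (3) is nonlinear, whether its beats are generated randomly or deterministically. By Theorem 1(c), this cannot be established by almost everywhere continuous tests based only on scale-free quantities of the kind used in [¹]. These include the normalized autocorrelation, the shape of the histogram and the variance shares of the principal components. Calibrated repetitions do establish it. For an aperiodic signal, a consistent test exists exactly when $\alpha\ge e^{-k}$ if the alternative is specified. A test consistent throughout $\mathcal N$ exists exactly when $\alpha\ge c_k$.

These results assume stationary, independent records, and we have not reanalysed the measurements of [¹]. The levels of the tests in Theorem 1 hold for every $n$. The power is asymptotic, however, and the proof does not give a practical value for the required length of a record.
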